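\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\TL{{T\!L}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\col}{col}

\title{Diagram expansions of polynomials in the\\ Jucys-Murphy elements of Temperley-Lieb algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Halverson, Mazzocco and Ram expanded each Jucys-Murphy element of the affine Temperley-Lieb algebra in planar diagrams. We expand every polynomial in these elements. The coefficient of a diagram is a residue against a generating function for increasing labellings of its edges. The formula holds over any commutative ring, and it specializes to the blob algebra and to the finite Temperley-Lieb algebra. We show that the Jucys-Murphy elements of the affine algebra always generate a maximal commutative subalgebra. In the blob and finite algebras we determine the sign of every coefficient of every monomial.
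\end{abstract}

\section{Introduction}

Jucys-Murphy elements allow one to study an algebra through the spectrum of a commutative subalgebra. For the Temperley-Lieb algebras this subalgebra is diagonal in the seminormal basis, but that basis has denominators and is lost at roots of unity and in positive characteristic. The diagram basis survives every specialization. It is therefore desirable to know the commutative subalgebra in terms of diagrams.

Halverson, Mazzocco and Ram solved this problem for the generators. They chose a commuting family $m_1,\ldots,m_k$ in the affine Temperley-Lieb algebra and gave the coefficient of each diagram in each $m_i$ \cite[Thm.~2.8]{HMR}. Spectral projections, full twists and most symmetric functions have higher degree in the $m_i$, and so lie outside their theorem.

Theorem \ref{main} below expands $f(m_1,\ldots,m_k)$ for every polynomial $f$, and hence every Laurent polynomial in the affine braids $X^{\varepsilon_i}$. To each diagram $d$ we attach a polynomial $P_d$, which is a sum over increasing labellings of the edges of $d$. Up to an explicit sign, the coefficient of $d$ is a residue of $fP_d$. No division in the base ring is needed. Theorem \ref{centralizer} shows that this reaches every element of the affine algebra that commutes with the family. The residue can involve cancellation, so we treat signs separately. Theorem \ref{signs} shows that, in the blob normalization, the sign pattern of \cite[Thm.~2.8]{HMR} persists for all monomials in the $m_i$.

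Among polynomials of higher degree, the Jones-Wenzl projector is well understood. Its coefficients were found by Frenkel and Khovanov \cite{FK}, Morrison \cite{Mo} and Baine \cite{Ba}, and in types A and B by Shigechi \cite{Sh}. Karrila, Kyt\"ol\"a and Peltola \cite{KKP} use Dyck tilings to invert the transition matrix between link patterns and Dyck paths for generic $q$. This is a counterpart, without the pole, of our Proposition \ref{duality}. The main new point here is that the inverse is given by \emph{integral polynomials} in the eigenvalues of the $m_i$, which is what permits specialization. For the nil-blob algebra, the recursion and the quadratic relations for the $m_i$ are due to Lobos, Plaza and Ryom-Hansen \cite[Def.~2.8, Lemma~2.9]{LPR}.

Section 2 states the expansion, Section 3 proves it, and Section 4 treats the centralizer and the signs. The path representation used in the proof is standard (see, for example, \cite{GN}). Our labellings resemble the tree labellings of Lascoux and Sch\"utzenberger \cite{LS} and those defining the forest polynomials of Nadeau and Tewari \cite{NT}. The residue is modelled on localization for the iterated $\PP^1$-bundles that appear in the work of Cautis and Kamnitzer \cite{CK}, but the proofs use no geometry.

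\section{Blob and affine Temperley-Lieb algebras}

\subsection{Marked diagrams}

Let $R$ be a commutative ring and let $n,a,c,p\in R$. For $j\in\ZZ$ define $[j]$ and $\{j\}$ by
$$[0]=0,\qquad [1]=1,\qquad [j+1]+[j-1]=n[j],\qquad \{j\}=[j+1]-[j-1].$$
If $n=q+q^{-1}$ then $[j]$ is the usual quantum integer and $\{j\}=q^j+q^{-j}$.

Draw a Temperley-Lieb diagram in a rectangle, with $k$ dots on the top, $k$ dots on the bottom and a pole to the left. Number the dots $1,\ldots,2k$ clockwise from the top left. Write an edge as $b=(i,j)$ with $i<j$; then $j-i$ is odd. An edge $b'=(i',j')$ is \emph{inside} $b$ if $i<i'<j'<j$, that is, if $b$ separates $b'$ from the pole. The outermost edges inside $b$ are its \emph{children}. An edge that is inside no other edge is \emph{exposed}. The leftmost column containing an end of $b$ is
$$\col(b)=\min(i,\,2k+1-j).$$
We have $\col(b)\equiv i \pmod 2$, and this number is odd if $b$ is exposed. If $b'$ is a child of $b$ then $\col(b')-\col(b)$ is positive and odd.

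A \emph{marked diagram} is a Temperley-Lieb diagram in which some exposed edges carry one mark. Let $D_k$ be the set of marked diagrams. The algebra $A_k$ has $R$-basis $D_k$, and $dd'$ is computed by stacking $d$ on $d'$ and using the rules
$$\hbox{unmarked loop}=n,\qquad \hbox{loop with one mark}=c,\qquad (\hbox{mark})^2=a\,(\hbox{mark})-p.$$
Let $e_1,\ldots,e_{k-1}$ be the usual Temperley-Lieb generators, and let $m_1$ be the identity diagram with its first strand marked. Then $A_k$ is presented by the Temperley-Lieb relations, with $e_i^2=ne_i$, together with
\begin{equation}\label{relations}
m_1^2=am_1-p,\qquad e_1m_1e_1=ce_1,\qquad m_1e_i=e_im_1\quad(i>1).
\end{equation}
For $p=0$ this is the blob algebra \cite{MS,CGM}. In general, after adjoining a root $z$ of $u^2-au+p$ to $R$, one obtains the blob algebra by the substitution
\begin{equation}\label{shift}
m_1\mapsto m_1-z,\qquad (a,c,p)\mapsto(a-2z,\ c-nz,\ 0).
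\end{equation}

\subsection{The commuting family}

In $R[u]=R[u_1,\ldots,u_k]$ put
\begin{equation}\label{wdef}
w_i=[i]a-[i-1]c-u_i-\sum_{j<i}\{i-j\}u_j,\qquad
Q_1=u_1w_1-p,\qquad Q_i=u_iw_i\quad(i\ge2).
\end{equation}
Define $m_2,\ldots,m_k\in A_k$ by
\begin{equation}\label{mdef}
m_{i+1}=w_i(m)\,e_i-e_i\,m_i,
\end{equation}
where $w_i(m)$ is $w_i$ evaluated at $m_1,\ldots,m_i$. The substitution \eqref{shift} leaves $m_2,\ldots,m_k$ unchanged, since $2[i]-n[i-1]=\{i-1\}$. For example,
\begin{equation}\label{small}
m_2=ae_1-m_1e_1-e_1m_1\qquad\hbox{and}\qquad m_1m_2=m_2m_1=pe_1-m_1e_1m_1.
\end{equation}

\subsection{The affine Temperley-Lieb algebra}\label{affine}

Let $q$ be a unit and $n=q+q^{-1}$. The algebra $\widehat{\TL}{}^a_k$ of \cite{HMR} is the quotient of the affine Hecke algebra of type $GL_k$ in which the $e_i=q-T_i$ satisfy the Temperley-Lieb relations. It contains the commuting elements $X^{\varepsilon_1}$ and $X^{\varepsilon_{i+1}}=T_iX^{\varepsilon_i}T_i$. Passing to affine diagrams imposes one more relation, which can be written
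\begin{equation}\label{special}
X^{-\varepsilon_1}X^{-\varepsilon_2}e_1=q^2p\,e_1,\qquad\hbox{with $p$ a unit}
\end{equation}
(see \cite[\S2.4 and the proof of Prop.~3.2]{HMR}). By the \emph{affine Temperley-Lieb algebra} we mean the quotient by \eqref{special}.

Its connection with the blob algebra is known \cite{GL}; in our notation it is as follows. Put $m_1=q^{-1}X^{-\varepsilon_1}$ and $x=m_1+pm_1^{-1}$. Since $T_1^{-1}=q^{-1}-e_1$ and $X^{-\varepsilon_1}X^{-\varepsilon_2}$ commutes with $e_1$, relation \eqref{special} gives
$$e_1X^{-\varepsilon_1}e_1=xe_1=e_1x.$$
So $x$ is central, it is the constant $x$ of \cite{HMR}, and \eqref{relations} holds with
$$a=x,\qquad c=q^{-1}x.$$
Conversely, for these parameters $T_1^{-1}m_1T_1^{-1}=q^{-2}m_1+q^{-1}m_2$ in $A_k$, and \eqref{small} gives both the affine braid relation and \eqref{special}. Thus the affine Temperley-Lieb algebra is $A_k$, with $x$ adjoined to the base ring. A marked edge is $q^{-1}$ times that edge wrapped once around the pole.

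For these parameters \eqref{mdef} is the recursion of \cite[Lemma~2.7]{HMR}, so our $m_i$ is $q-q^{-1}$ times the element called $m_i$ there.

\subsection{Labellings and residues}

A \emph{labelling} of $d\in D_k$ assigns an integer $t(b)$ to each edge $b$ so that
\begin{enumerate}
\item[(i)] $1\le t(b)\le\col(b)$ and $t(b)\equiv\col(b)\pmod2$,
\item[(ii)] $t(b)<t(b')$ if $b'$ is inside $b$,
\item[(iii)] $t(b)=1$ if $b$ is marked.
\end{enumerate}
Define
\begin{equation}\label{Pdef}
P_d=\sum_{\hbox{\scriptsize labellings }t}\ \ \prod_{b\hbox{\scriptsize\ unmarked}}w_{t(b)},
\qquad
\sgn(d)=(-1)^{\#\{\mathrm{marks}\}+\sum_b\col(b)-\binom{k+1}{2}}.
\end{equation}
For example, the identity diagram has $P_d=w_1w_2\cdots w_k$. When $k=4$,
$$\begin{array}{llll}
d=e_1e_3 &\hbox{has edges }(1,2),(3,4),(5,6),(7,8) &\hbox{and} &P_d=w_1^2(w_1+w_3)^2,\\[2pt]
d=e_2e_1e_3e_2 &\hbox{has edges }(1,4),(2,3),(5,8),(6,7) &\hbox{and} &P_d=w_1^2w_2^2.
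\end{array}$$

The polynomial $-Q_i$ is monic and quadratic in $u_i$, so $1/Q_i$ is a power series in $u_i^{-1}$ with coefficients in $R[u_1,\ldots,u_{i-1}]$. For $i\ge2$ this series is $-\sum_{N\ge0}(w_i+u_i)^Nu_i^{-N-2}$. For $g\in R[u]$ define
\begin{equation}\label{Resdef}
\Res(g)=\hbox{the coefficient of }u_1^{-1}\cdots u_k^{-1}\hbox{ in }\frac{g}{Q_1Q_2\cdots Q_k}.
\end{equation}
The coefficients are extracted in the order $u_k,\ldots,u_1$, and each extraction is a finite sum. Equivalently, reduce $g$ modulo $Q_1,\ldots,Q_k$ to a combination of squarefree monomials. Then $\Res(g)$ is $(-1)^k$ times the coefficient of $u_1\cdots u_k$.

\subsection{The expansion in diagrams}

For $k=2$ the formula to be proved reads
\begin{align*}
f(m_1,m_2)={}&\Res(fw_1w_2)-\Res(fw_2)\,m_1-\Res(fw_1^2)\,e_1\\
&+\Res(fw_1)\,(m_1e_1+e_1m_1)-\Res(f)\,m_1e_1m_1,
\end{align*}
and the choices $f=u_2$ and $f=u_1u_2$ give \eqref{small}.

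\begin{thm}\label{main}
Let $R$ be any commutative ring and let $n,a,c,p\in R$.
\begin{enumerate}
\item[(a)] The elements $m_1,\ldots,m_k$ of $A_k$ commute, and $Q_i(m)=0$ for $1\le i\le k$.
\item[(b)] For every $f\in R[u_1,\ldots,u_k]$,
$$f(m_1,\ldots,m_k)=\sum_{d\in D_k}\sgn(d)\,\Res(fP_d)\;d.$$
\end{enumerate}
\end{thm}

The proof is given in Section 3.

\begin{remark}
With the parameters of Section \ref{affine}, \cite[Thm.~2.8]{HMR} is the case $f=u_i$, where the coefficients factor into products. (The sums $d_\gamma$ in that theorem should be taken over diagrams that are products of distinct generators, as \eqref{mdef} shows. The diagram $e_2e_1e_3e_2e_4e_3$ has cycle type $(5)$ but does not occur in $m_5$.) For the same parameters,
$$X^{-\varepsilon_i}=\sum_{j\le i}q^{2-2i+j}m_j
\qquad\hbox{and}\qquad
X^{\varepsilon_i}=p^{-1}q^{2i-3}\Big(x-\sum_{j\le i}q^{1-j}m_j\Big).$$
The first equation is \cite[Prop.~2.6(a)]{HMR}. The second holds because the product of the two right-hand sides is $1+p^{-1}(Q_1(m)+\cdots+Q_i(m))$. Hence Theorem \ref{main} expands $X^\lambda$ for every $\lambda\in\ZZ^k$.
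\end{remark}

\begin{remark}\label{finite}
Let $(a,c,p)=(1,0,0)$. The diagrams having a mark span an ideal, and the quotient is the finite Temperley-Lieb algebra $\TL_k(n)$. The images of $m_2,\ldots,m_k$ are the elements of \cite[Remark~2.9]{HMR}. If $d$ has no marks then $w_1$ divides $P_d$, so the residue in $u_1$ amounts to setting $u_1=0$. Thus the coefficient of $d$ in $f(m_2,\ldots,m_k)\in\TL_k(n)$ is the constant term of
$$\sgn(d)\,\frac{f\,P_d}{w_2\cdots w_k},\qquad\hbox{where}\quad
w_1=1,\quad w_i=[i]-u_i-\sum_{2\le j<i}\{i-j\}u_j,$$
and $1/w_i$ is expanded in powers of $u_i^{-1}$. This is a formula over $\ZZ[n]$. It gives $-[2]$ for the coefficient of $e_1e_3$ in $m_4$, in agreement with \cite{HMR}, and $-[2]^2$ for the coefficient of $e_2e_1e_3e_2$ in $m_4^2$.
\end{remark}

\section{Paths and eigenvalues}

Theorem \ref{main} is preserved by base change, so it suffices to prove it over the polynomial ring $R_0=\ZZ[n,a,c,p]$. Embed $R_0$ in the field $K=\QQ(n,c,z_+,z_-)$ by $a=z_++z_-$ and $p=z_+z_-$. In this section $A_k$ is taken over $K$, and $z_{\pm1}$ means $z_\pm$.

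\subsection{The path representation}

For $y\in\ZZ$ let $\rho(y)=[y+1](z_--z_+)-[y](c-nz_+)$. These elements are nonzero, and
\begin{equation}\label{rho}
\begin{gathered}
\rho(-1)=c-nz_+,\qquad \rho(0)=z_--z_+,\qquad \rho(1)=nz_--c,\\
\rho(y+t)+\rho(y-t)=\{t\}\rho(y).
\end{gathered}
\end{equation}

A \emph{path} is a sequence $\pi=(h_0,\ldots,h_k)$ with $h_0=0$ and steps $s_i=h_i-h_{i-1}=\pm1$. A \emph{closed path} is such a sequence $h=(h_0,\ldots,h_{2k})$ with $h_{2k}=0$. We identify $h$ with the pair of paths $\pi=(h_0,\ldots,h_k)$ and $\pi'=(h_{2k},\ldots,h_k)$.

\emph{Gap} $t$ of a diagram is the part of the boundary between dots $t$ and $t+1$. Gaps $0$ and $2k$ are both the left side. We call $h_t$ the \emph{height} of gap $t$, and say that $h$ \emph{fits} $d$ if gaps in the same region of $d$ have the same height.

Define a matrix $M(d)$, with rows and columns indexed by paths, as follows. The entry $M(d)_{\pi\pi'}$ is zero unless $(\pi,\pi')$ is a closed path fitting $d$. In that case it is the product of
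\begin{itemize}
\item[] $\rho(y)$ for each local maximum of an edge, where $y$ is the height just below it,
\item[] $\rho(y)^{-1}$ for each local minimum of an edge, where $y$ is the height just below it,
\item[] $z_y$ for each mark, where $y=\pm1$ is the height on the side away from the pole.
\end{itemize}
Straightening a zigzag removes a maximum and a minimum lying over the same region, so this product is invariant under isotopy.

\begin{lemma}
The linear extension of $M$ is a representation of $A_k$.
\end{lemma}
\begin{proof}
An entry of $M(d)M(d')$ is the sum of the same products over the height assignments for $d$ stacked on $d'$ with the given boundary values. An innermost unmarked loop in a region of height $y$ contributes $(\rho(y+1)+\rho(y-1))/\rho(y)=n$. An innermost loop with one mark contributes $(z_+\rho(1)+z_-\rho(-1))/\rho(0)=c$. Finally $z_\pm^2=az_\pm-p$. These are the multiplication rules of $A_k$.
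\end{proof}

\subsection{Eigenvalues of the $m_i$}

For a path $\pi$ put
$$m_1(\pi)=z_{s_1},\qquad m_i(\pi)=\frac{s_{i-1}-s_i}{2}\,\rho(h_{i-1})\quad(i\ge2),\qquad
\mu(\pi)=\prod_{i=1}^k\frac{s_i}{\rho(h_{i-1})}.$$
For $g\in K[u]$ write $g(\pi)=g(m_1(\pi),\ldots,m_k(\pi))$.

\begin{lemma}\label{eigen}
\begin{enumerate}
\item[(a)] $w_1(\pi)=z_{-s_1}$, and $w_i(\pi)=\frac12(s_{i-1}+s_i)\rho(h_{i-1})$ for $i\ge2$. In particular $Q_i(\pi)=0$ and $w_i(\pi)-m_i(\pi)=s_i\rho(h_{i-1})$ for all $i$.
\item[(b)] $M(m_i)$ is diagonal, with entries $m_i(\pi)$.
\item[(c)] $\Res(g)=\sum_\pi\mu(\pi)g(\pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The formula for $w_1$ is clear. By \eqref{rho}, for $s,s'=\pm1$,
\begin{equation}\label{turn}
s'\rho(y+ts')=s\rho(y+ts)-\{t\}\,\frac{s-s'}{2}\,\rho(y).
\end{equation}
We claim that, for all $t\in\ZZ$,
$$s_i\,\rho(h_{i-1}+ts_i)=[i+t]a-[i+t-1]c-\sum_{j\le i}\{i+t-j\}m_j(\pi).$$
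For $i=1$ both sides satisfy the same second order recurrence in $t$, and they agree for $t=0,1$ by \eqref{rho}. The step from $i$ to $i+1$ is \eqref{turn} with $y=h_i$. Taking $t=1$ gives $s_i\rho(h_i)=w_{i+1}(\pi)+m_{i+1}(\pi)$, which proves (a).

(b) This is clear for $i=1$. If it holds for $i$, then \eqref{mdef} gives
$$M(m_{i+1})_{\pi\pi'}=\big(w_i(\pi)-m_i(\pi')\big)M(e_i)_{\pi\pi'}.$$
The last factor vanishes unless $h_{i-1}=h_{i+1}$ and $\pi,\pi'$ agree away from position $i$. Assume these conditions. If $\pi'\ne\pi$ then $m_i(\pi')=w_i(\pi)$ by (a), and the entry is zero. If $\pi'=\pi$ the entry is $s_i\rho(h_{i-1})\cdot\rho(h_i)/\rho(h_{i-1})=m_{i+1}(\pi)$. When $h_{i-1}\ne h_{i+1}$ we also have $m_{i+1}(\pi)=0$, as required.

(c) Fix $s_1,\ldots,s_{i-1}$ and put $u_j=m_j(\pi)$ for $j<i$. By (a), the roots of $Q_i$ in $u_i$ are the two values of $m_i(\pi)$. At each root $\partial Q_i/\partial u_i=w_i-u_i=s_i\rho(h_{i-1})\ne0$. Now apply partial fractions in each variable.
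\end{proof}

\subsection{The dual of the diagram basis}

For $\alpha\in A_k$ and a function $F$ on closed paths, define
$$\langle\alpha,F\rangle=\sum_{h=(\pi,\pi')}\frac{\eta(h)\,M(\alpha)_{\pi\pi'}}{\rho(h_{k+1})\cdots\rho(h_{2k})}\,F(h),
\qquad\hbox{where}\quad \eta(h)=(-1)^{\binom{k+1}{2}}\prod_{t:\,s_t=1}(-1)^t.$$
Put $\hat d=\sgn(d)\,d$. Then
\begin{equation}\label{pairing}
\langle\hat d,F\rangle=\sum_{h\ \mathrm{fits}\ d}F(h)\prod_{(i,j)\in d}\frac{s_i}{\rho(h_{i-1})}\prod_{(i,j)\ \mathrm{marked}}(-z_{s_i}).
\end{equation}
To see this, let $h$ fit $d$. Each edge $(i,j)$ has $h_j=h_{i-1}$ and $s_j=-s_i$. Assign the factor $\rho(h_t)^{-1}$ to the bottom dot $t$. An edge with zero, one or two bottom dots then contributes $\rho(h_{i-1})^{-1}$, $\rho(h_j)^{-1}$ or $\rho(h_i)\rho(h_i)^{-1}\rho(h_j)^{-1}$, respectively, and these are all equal. Exactly one end of the edge is an up step, and it contributes $(-1)^is_i=(-1)^{\col(i,j)}s_i$ to $\eta(h)$. This proves \eqref{pairing}.

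In particular $\eta(\pi,\pi)=s_1\cdots s_k$. So, by Lemma \ref{eigen}(b),
\begin{equation}\label{diagonal}
\langle f(m),F\rangle=\sum_\pi\mu(\pi)f(\pi)F(\pi,\pi),
\end{equation}
where the factors in each monomial of $f(m)$ may be taken in any order.

We now construct functions dual to the $\hat d$ by iterated summation. For integers $y\le y'$ of the same parity write
$$\int_y^{y'}\phi=\sum_{j=y+1,\,y+3,\,\ldots,\,y'-1}\rho(j)\phi(j),\qquad \int_{y'}^{y}\phi=-\int_y^{y'}\phi.$$
Fix $d\in D_k$ and a closed path $h$, which need not fit $d$. For an edge $b=(i,j)$ define, starting from the innermost edges,
$$J_b(y)=\prod_{b'\ \mathrm{child\ of}\ b}I_{b'}(y)\quad(y\equiv i+1),
\qquad\qquad I_b(y)=\int_y^{h_i}J_b\quad(y\equiv i).$$
Here and below congruences are modulo $2$. Put
$$F_d(h)=\prod_{b\ \mathrm{exposed}}H_b,\qquad\hbox{where}\qquad
H_b=\begin{cases}J_b(0),&\hbox{if $b$ is marked,}\\ I_b(s)+z_{-s}J_b(0),&\hbox{if $b$ is unmarked.}\end{cases}$$
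The choice of $s=\pm1$ does not matter, because $I_b(-1)-I_b(1)=(z_--z_+)J_b(0)$.

The \emph{gaps of $b$} are the gaps in the region just inside $b$. They include $i$ and $j-1$, and their heights all have the parity of $i$.

\begin{lemma}\label{limits}
If $y\equiv i$ lies weakly between the heights of two gaps of $b=(i,j)$, then $I_b(y)=0$. Consequently the upper limit $h_i$ in the definition of $I_b$ can be replaced by $h_t$, for any gap $t$ of $b$.
\end{lemma}
\begin{proof}
Use induction on $j-i$. It is enough to show that $J_b(y)=0$ when $y\equiv i+1$ lies between the least and greatest heights of the gaps of $b$. There is no such $y$ if $j=i+1$. Otherwise some two consecutive gaps of $b$ have heights strictly on opposite sides of $y$. These gaps are $i'-1$ and $j'$ for a child $b'=(i',j')$. Since steps are $\pm1$, the number $y$ lies weakly between $h_{i'}$ and $h_{j'-1}$. By induction $I_{b'}(y)=0$, and so $J_b(y)=0$.
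\end{proof}

\begin{prop}\label{duality}
For $\alpha\in A_k$ and $d\in D_k$, the coefficient of $\hat d$ in $\alpha$ is $\langle\alpha,F_d\rangle$.
\end{prop}
\begin{proof}
We show that $\langle\hat d',F_d\rangle=\delta_{dd'}$ by induction on $k$, the case $k=0$ being trivial. Both \eqref{pairing} and $F_d$ depend only on the marked matchings of $1,\ldots,2k$.

\emph{Case 1: $d'$ has an unmarked edge $(t,t+1)$.} In \eqref{pairing} we then have $h_{t-1}=h_{t+1}=y$, say. Summing over $h_t=y\pm1$ leaves the sum \eqref{pairing} for $d'$ with this edge deleted, applied to the function
$$\partial F_d=\frac{F_d|_{h_t=y+1}-F_d|_{h_t=y-1}}{\rho(y)}$$
of the shorter closed path $(h_0,\ldots,h_{t-1},h_{t+2},\ldots,h_{2k})$.

If $(t,t+1)$ is not an edge of $d$, then every edge of $d$ has a gap other than $t$. By Lemma \ref{limits}, $F_d$ can be written without $h_t$, so $\partial F_d=0$. If $b=(t,t+1)$ is a marked edge of $d$, then $H_b=1$ and again $\partial F_d=0$.

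Suppose that $b=(t,t+1)$ is an unmarked edge of $d$. Then $h_t$ enters $F_d$ only through $I_b$, and raising $h_t$ from $y-1$ to $y+1$ adds the constant $\rho(y)$ to the function $I_b$. Now $F_d$ is linear in $I_b$ if $b$ is not exposed, and linear in $H_b=I_b(s)+z_{-s}$ if it is. So $\partial F_d$ is obtained by replacing this factor by $1$. The result is the function attached to $d$ with $b$ deleted, and the inductive hypothesis applies.

\emph{Case 2: every edge $(t,t+1)$ of $d'$ is marked.} Such edges are then exposed, so no edge of $d'$ is inside another. Hence $d'$ is the diagram $d_0$ with edges $(1,2),(3,4),\ldots,(2k-1,2k)$, all marked. The closed paths fitting it have $h_t=0$ for even $t$, and $h_t=s_t$ for odd $t$.

Suppose some exposed edge $b=(i,j)$ of $d$ has a child $b'=(i',j')$. Then $h_{i'}=0$, so $I_{b'}(0)=0$ and $J_b(0)=0$. Also $I_b(h_i)=0$ with $h_i=\pm1$. Thus $H_b=0$ and $\langle\hat d_0,F_d\rangle=0$.

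Otherwise $d$ has the same edges as $d_0$, and \eqref{pairing} factors over the edges. A marked edge of $d$ contributes $-\sum_{s=\pm1}sz_s/\rho(0)=1$. An unmarked edge contributes $-\sum_{s=\pm1}sz_sz_{-s}/\rho(0)=0$.
\end{proof}

The next lemma shows that the functions $F_d$ are integral polynomials in the eigenvalues.

\begin{lemma}\label{poly}
Let $d\in D_k$.
\begin{enumerate}
\item[(a)] $F_d(\pi,\pi)=P_d(\pi)$ for every path $\pi$.
\item[(b)] There are finitely many $g_\nu,g'_\nu\in R_0[u]$ such that $F_d(\pi,\pi')=\sum_\nu g_\nu(\pi)g'_\nu(\pi')$ for every closed path $(\pi,\pi')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Lemma \ref{eigen}(a) says that
\begin{equation}\label{telescope}
\int_{h_{t-2}}^{h_t}\phi=w_t(\pi)\,\phi(h_{t-1}),\qquad 2\le t\le k.
\end{equation}
For $h=(\pi,\pi)$ and $b=(i,j)$ we have $h_{j-1}=h_{2k+1-j}$. By Lemma \ref{limits} we may therefore take $h_{\col(b)}$ as the upper limit in $I_b$. Summing \eqref{telescope} gives, for $0\le r\le\col(b)$ with $r\equiv\col(b)$,
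$$I_b(h_r)=\sum_{t=r+2,\,r+4,\,\ldots,\,\col(b)}w_t(\pi)\prod_{b'\ \mathrm{child\ of}\ b}I_{b'}(h_{t-1}).$$
By induction, $I_b(h_r)$ is the sum of the products $\prod_{b'} w_{t(b')}(\pi)$ over the labellings of $b$ and the edges inside it that satisfy (i), (ii) and $t(b)>r$.

Now let $b$ be exposed. The factor $J_b(0)=J_b(h_0)$ accounts for the edges inside $b$ when $t(b)=1$. If $b$ is unmarked then $H_b=I_b(h_1)+w_1(\pi)J_b(h_0)$, and the two terms account for $t(b)>1$ and $t(b)=1$. The product of the $H_b$ is therefore $P_d(\pi)$.

(b) Formula \eqref{telescope} holds on each half of $h=(\pi,\pi')$. The halves are linked by $h_0=h_{2k}$ and by
$$\int_{h_1}^{h_{2k-1}}\phi=\big(w_1(\pi')-w_1(\pi)\big)\phi(h_0).$$
Hence, for any gaps $r\equiv r'$, we can write $\int_{h_r}^{h_{r'}}\phi=\sum_{t\not\equiv r}C_t\,\phi(h_t)$, where each $C_t$ is a fixed integer combination of the $w_i(\pi)$ and $w_i(\pi')$. By induction from the innermost edges, each $I_b(h_r)$ is a fixed integer polynomial in these quantities. The same then holds for each $H_b$ and for $F_d$.
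\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{duality} an element $\alpha$ is determined by $M(\alpha)$, so $M$ is faithful. Part (a) now follows from Lemma \ref{eigen}(a) and (b). By Proposition \ref{duality}, \eqref{diagonal}, Lemma \ref{poly}(a) and Lemma \ref{eigen}(c), the coefficient of $\hat d$ in $f(m)$ is
$$\langle f(m),F_d\rangle=\sum_\pi\mu(\pi)f(\pi)P_d(\pi)=\Res(fP_d).$$
When $f$ is a monomial this is an equality in $R_0$. Part (b) follows for every $R$ by base change and linearity. \qed

\section{The centralizer and the signs}

\subsection{The centralizer of the $m_i$}

\begin{thm}\label{centralizer}
Let $R$ be any commutative ring, let $n,a,c,p\in R$, and let $\Gamma$ be the subalgebra of $A_k$ generated by $m_1,\ldots,m_k$.
\begin{enumerate}
\item[(a)] $\Gamma\cong R[u]/(Q_1,\ldots,Q_k)$. The $2^k$ squarefree monomials in the $m_i$ are a basis of $\Gamma$, and $\Gamma$ is a direct summand of the $R$-module $A_k$.
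\item[(b)] Every element of $A_k$ that commutes with $m_1,\ldots,m_k$ lies in $\Gamma$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) The ring $\Lambda=R[u]/(Q_1,\ldots,Q_k)$ is a tower of monic quadratic extensions, so it is free on the squarefree monomials. The functional $\Res$ is the composite of the maps $g_0+g_1u_i\mapsto-g_1$ in this tower. Each of these defines a bilinear form with Gram determinant $-1$. Therefore $(f,g)\mapsto\Res(fg)$ is a perfect pairing on $\Lambda$.

Let $\chi(\alpha)$ be the coefficient of $\hat d_0$ in $\alpha$, with $d_0$ as in the proof of Proposition \ref{duality}. Define a linear map $\psi\colon A_k\to\Lambda$ by
$$\Res(\psi(\alpha)g)=\chi(\alpha\,g(m))\qquad\hbox{for all }g\in\Lambda.$$
Since $P_{d_0}=1$, Theorem \ref{main} gives $\chi(g(m))=\Res(g)$. Hence $\psi(f(m))=f$, and the map $\Lambda\to A_k$ is split injective.

(b) Over $K$ we have $\chi(\alpha)=\langle\alpha,1\rangle$, since $F_{d_0}=1$. By Proposition \ref{duality} and Lemmas \ref{eigen}(b) and \ref{poly}(b), the coefficient of $\hat d$ in $\alpha$ is
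$$\sum_\nu\chi\big(g_\nu(m)\,\alpha\,g'_\nu(m)\big).$$
This identity is linear in $\alpha$ and defined over $R_0$, so it holds over $R$. If $\alpha$ commutes with the $m_i$, the sum equals $\sum_\nu\Res(\psi(\alpha)g_\nu g'_\nu)$. So $\psi$ is injective on the centralizer. The centralizer contains $\Gamma$ and $\psi(\Gamma)=\Lambda$, so the centralizer equals $\Gamma$.
\end{proof}

In particular the centre of $A_k$ lies in $\Gamma$, and Theorem \ref{main} applies to every central element.

\subsection{Signs of the coefficients}

We now take $p=0$, which \eqref{shift} always achieves, and let $n,a,c$ be indeterminates. For $\lambda\in\ZZ_{\ge0}^k$ put $m^\lambda=m_1^{\lambda_1}\cdots m_k^{\lambda_k}$. Split $S=\{i\mid\lambda_i>0\}$ into maximal runs of consecutive integers. Let $S'$ consist of the whole run containing $1$, if there is one, and the first, third, fifth, \ldots\ elements of each remaining run. Put
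$$\epsilon(\lambda)=(-1)^{\lambda_1+\cdots+\lambda_k}\prod_{i\in S'}(-1)^{\lambda_i-1}.$$

\begin{thm}\label{signs}
Write $m^\lambda=\epsilon(\lambda)\sum_{d\in D_k}\sgn(d)\,N_{\lambda,d}\;d$.
\begin{enumerate}
\item[(a)] Each $N_{\lambda,d}$ is a polynomial in $n-2$, $a$ and $-c$ with nonnegative integer coefficients.
\item[(b)] If all $\lambda_i\le1$, then $N_{\lambda,d}$ is a sum of products of $a$, $-c$ and the $[j]$ and $\{j\}$ with $j\ge1$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $z_+=0$ and $z_-=a$. Then $\rho(y)=[y+1]a-[y]c$ is still nonzero, and Section 3 applies unchanged. Let $\mathcal P=\QQ_{\ge0}[n-2,a,-c]$, and let $\mathcal P_0$ be the semiring described in (b). We have $\mathcal P_0\subseteq\mathcal P$, because $[j]$ and $\{j\}$ are monic in $n$ and all their roots are real and less than $2$.

\emph{Step 1. Tours of trees.} Let $T$ be a finite tree with a distinguished \emph{base edge} $\{o,o'\}$. Call the other vertices \emph{free}. For free $v$ let $v^*$ be the neighbour of $v$ towards the base edge, and put $o^*=o'$ and $(o')^*=o$. A \emph{height function} on $T$ has $h(o)=0$, $h(o')=-1$ and $s_v=h(v)-h(v^*)=\pm1$ for all $v$. Define functions of $h$ by
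$$r_v=s_v\,\rho(h(v)),\qquad\hbox{and, for free $v$,}\qquad l_v=s_v\,\rho(h(v^*)),\quad \sigma_v=\tfrac12(l_v-r_{v^*}).$$
Thus $\sigma_v=l_v$ if $h(v)=h(v^{**})$, and $\sigma_v=0$ otherwise. If $v$ is at distance $i\ge0$ from the base edge, then $i$ applications of \eqref{turn} give
\begin{equation}\label{rv}
r_v=\theta+\{1\}\sigma_v+\{2\}\sigma_{v^*}+\{3\}\sigma_{v^{**}}+\cdots,
\end{equation}
with one term for each of the $i$ free vertices on the way to the base edge. Here $\theta=[i+1]a-[i]c$ if $v$ is on the side of $o$, and $\theta=[i]a-[i+1]c$ if $v$ is on the side of $o'$. In both cases $\theta\in\mathcal P_0$.

A \emph{tour} is a walk $\mathbf v=(v_0,\ldots,v_{2k})$ in $T$ from $o$ to $o$ that visits every free vertex. Its \emph{depth} is the sum of the distances of the $v_t$ from the base edge. For a function $\phi$ of $h$, let $[T,\mathbf v;\phi]$ be the functional
$$F\longmapsto\sum_h\frac{\phi(h)}{\prod_{v\ \mathrm{free}}l_v}\;F\big(h(v_0),\ldots,h(v_{2k})\big).$$
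A factor $\sigma_v$ in $\phi$ cancels $l_v$ and imposes $h(v)=h(v^{**})$. So, for a set $B$ of free vertices,
\begin{equation}\label{fold}
\big[T,\mathbf v;\textstyle\prod_{v\in B}\sigma_v\big]=[T_B,\mathbf v_B;1],
\end{equation}
where the new tree and tour are obtained by identifying each $v\in B$ with $v^{**}$, starting with those farthest from the base edge. If $B$ is nonempty, this lowers the depth.

\emph{Step 2. Each $[T,\mathbf v;1]$ is a $\mathcal P_0$-combination of the functionals $\langle\hat d,\cdot\,\rangle$.} Use induction on the depth and, for fixed depth, downward induction on the number of free vertices, which is at most $k$.

Suppose first that each free $v$ is entered from $v^*$ exactly once. Number the steps of the tour $1,\ldots,2k$. Join the step $v^*\to v$ to the step $v\to v^*$ by an unmarked edge. Join each step $o\to o'$ to the next step $o'\to o$ by a marked edge. This gives a diagram $d\in D_k$. In \eqref{pairing} a marked edge has weight $1$ if $s_i=-1$ and weight $0$ if $s_i=1$. Hence $[T,\mathbf v;1]=\langle\hat d,\cdot\,\rangle$.

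Otherwise choose a free $v$ that is entered from $v^*$ more than once, as far from the base edge as possible. Each branch beyond $v$ is visited during only one of the excursions $v^*\to v\to\cdots\to v\to v^*$. Split $v$ into two vertices $v'$ and $v''$ adjacent to $v^*$. Give the first excursion and its branches to $v'$, and the rest to $v''$. The new tour $\mathbf v'$ of the new tree $T'$ has the same depth, and $T'$ has one more free vertex. The function $\frac12(l_{v'}+l_{v''})$ equals $l_{v'}$ if $h(v')=h(v'')$, and is zero otherwise. Therefore
$$[T,\mathbf v;1]=\big[T',\mathbf v';\tfrac12(l_{v'}+l_{v''})\big]=\big[T',\mathbf v';\,r_{v^*}+\sigma_{v'}+\sigma_{v''}\big].$$
Now apply \eqref{rv}, \eqref{fold} and the inductive hypothesis.

\emph{Step 3. Every monomial in the $r_v$ and $l_v$ is a $\mathcal P$-combination of the products $\prod_{v\in B}\sigma_v$.} We prove this for monomials that may also contain the functions $\kappa_v=\frac12\big(\rho(h(v)+1)-\rho(h(v)-1)\big)$. On the base edge,
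$$r_o=a,\qquad r_{o'}=-c,\qquad \kappa_o=\tfrac n2a-c,\qquad \kappa_{o'}=a-\tfrac n2c,$$
and these lie in $\mathcal P$. For free $v$, \eqref{rho} and the definitions give
$$r_v=\tfrac n2\,l_v+\kappa_{v^*},\qquad \kappa_v=\tfrac{n^2-4}{4}\,l_v+\tfrac n2\,\kappa_{v^*},\qquad l_v^2=r_{v^*}^2,\qquad l_v=r_{v^*}+2\sigma_v.$$
Let $v$ be a free leaf. Using these relations in order, we write the monomial as $\phi_0+\phi_1\sigma_v$, where $\phi_0$ and $\phi_1$ are $\mathcal P$-combinations of monomials for the tree with $v$ removed. The claim follows by induction on the number of vertices.

\emph{Step 4. The tour of a monomial.} Put $v_{-1}=o'$ and $v_0=o$. For $1\le i\le k$, let $v_i=v_{i-2}$ if $i\in S$, and let $v_i$ be a new vertex attached to $v_{i-1}$ if $i\notin S$. Complete the tour by $v_{2k-i}=v_i$.

With the convention $h_{-1}=-1$, we have $m_i(\pi)=-s_i\rho(h_{i-1})$ if $h_i=h_{i-2}$, and $m_i(\pi)=0$ otherwise. So the paths that contribute to \eqref{diagonal} for $m^\lambda$ correspond to the height functions on this tree. If $i\in S'$ then $v_i=v_{i-1}^*$, and $s_i\rho(h_{i-1})=-r_{v_{i-1}}$. If $i\notin S'$ then $v_i$ is free with $v_i^*=v_{i-1}$, and $s_i\rho(h_{i-1})=l_{v_i}$. Thus \eqref{diagonal} becomes
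$$\langle m^\lambda,\cdot\,\rangle=\epsilon(\lambda)\,[T,\mathbf v;\phi],\qquad\hbox{where}\quad
\phi=\prod_{i\in S'}r_{v_{i-1}}^{\lambda_i-1}\prod_{i\in S\setminus S'}l_{v_i}^{\lambda_i-1}.$$
By Proposition \ref{duality}, $N_{\lambda,d}$ is the value of $[T,\mathbf v;\phi]$ on $F_d$. If all $\lambda_i\le1$ then $\phi=1$, and Step 2 proves (b). In general Step 3, \eqref{fold} and Step 2 give $N_{\lambda,d}\in\mathcal P$. Since also $N_{\lambda,d}\in\ZZ[n,a,c]$, this proves (a).
\end{proof}

\begin{remark}
For $k=3$ and $m^\lambda=m_3^3$, Theorem \ref{main} gives
$$N_{\lambda,d_0}=-\Res(u_3^3)=n(n^2-4)=q^3-q-q^{-1}+q^{-3}.$$
So $n-2$ in (a) cannot be replaced by $n-t$ for any $t<2$, and (b) does not extend to all monomials.
\end{remark}

\begin{remark}
Put $a=1$ and $c=0$, as in Remark \ref{finite}. Then, in the finite algebra $\TL_k(n)$, the coefficient of $d$ in $m_2^{\lambda_2}\cdots m_k^{\lambda_k}$ is $\epsilon(\lambda)\sgn(d)$ times a polynomial in $n-2$ with nonnegative integer coefficients. For squarefree monomials this polynomial also lies in $\ZZ_{\ge0}[q,q^{-1}]$.
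\end{remark}

\end{document}
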